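\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{note}[theorem]{Note}
\newcommand{\W}{{\sf W}}
\newcommand{\Po}{{\sf P}}
\newcommand{\Fo}{{\sf F}}
\newcommand{\K}{{\sf K}}
\newcommand{\Ha}{{\sf H}}
\newcommand{\I}{{\sf I}}
\newcommand{\J}{{\sf J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Binary codes, Hadamard matrices, and new spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin model is a symmetric matrix that yields a link invariant through a state sum. Few families are known. We construct a new family from a finite abelian group, a list of subgroups, and a list of Hadamard matrices. Its link invariant is a sum, over Fox colorings, of products of Jones polynomials of sublinks. In particular every binary linear code gives a spin model. For multiplicatively independent parameters the invariant determines the code, and for a connected code it is not a product of invariants of smaller spin models. We obtain superpolynomially many such invariants of size at most $N$. We also prove a converse. The formula for the invariant makes sense for any binary code and any parameters. For independent parameters it comes from a spin model if and only if the code is a coset of a linear code and each parameter is the order of a Hadamard matrix. Finally, for $n=4^j\geq16$, the composition of $k$ copies of the $n$-state Potts invariant comes from a spin model if and only if $k$ is a power of $2$.
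\end{abstract}

\section{Introduction}

Jones \cite{Jones} showed that a symmetric matrix satisfying two equations, now called type II and type III, gives an invariant of links. Such a matrix is called a spin model. The basic problem of the subject is to find spin models and to decide which link invariants they produce.

We recall the main examples. The Potts model gives the Jones polynomial \cite{Jones}. Finite abelian groups give classical invariants \cite{GJ,BBJ}. Jaeger \cite{J92} obtained an evaluation of the Kauffman polynomial from the Higman--Sims graph. Nomura \cite{N94} built a spin model of size $4n$ from a Hadamard matrix of order $n$. Jaeger \cite{J96} identified its invariant as a \emph{composition} of two Jones polynomials: one splits the components of the link into two sets in every way, multiplies the two Jones polynomials, and adds. Variants of Nomura's model, each using one Hadamard matrix, appear in \cite{JN,IM}. A twisted version of the tensor product appears in \cite{N95}.

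Much of the later search has gone through distance-regular graphs. Nomura and Terwilliger \cite{NT1,NT2} gave conditions on the Terwilliger algebras of such a graph that guarantee a spin model. They point out in \cite{NT1} that this had not led them to a new example.

In the present paper we give new examples. Write $\br{D}_n$ for the invariant of the $n$-state Potts model, which is the Kauffman bracket of the diagram $D$ with loop value $\sqrt n$. For a binary code $C\subseteq\F_2^m$ and positive integers $n_1,\dots,n_m$ put
\[
Z_C(D)=\sum_{\kappa}\ \prod_{i=1}^m \br{D[\kappa_i=0]}_{n_i}\,\br{D[\kappa_i=1]}_{n_i}.
\]
Here $\kappa$ assigns a codeword to each component of $D$, and $D[\kappa_i=q]$ consists of the components whose codeword has $i$th coordinate $q$. Nomura's invariant is the case $C=\F_2$, and tensor products of Nomura's models give $C=\F_2^m$.

We now state the results. If $C$ is linear and each $n_i$ is the order of a Hadamard matrix, then $Z_C$ is the invariant of an explicit spin model. This is a special case of Theorems \ref{thm:spin} and \ref{thm:inv}, which allow larger alphabets and arbitrary finite abelian groups. Under an independence condition on the $n_i$, a connected code gives an invariant that does not factor (Theorem \ref{thm:indec}). There are at least $\exp(c(\log N/\log\log N)^2)$ such invariants of size at most $N$ (Theorem \ref{thm:count}). Under the same condition the converse holds: if any spin model has invariant $Z_C$, then $C$ is a coset of a linear code and the Hadamard matrices exist (Theorem \ref{thm:main}). Theorem \ref{thm:k} treats the composition of $k$ Jones polynomials.

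We comment on the limits of these results. The invariants are new for links. On knots they reduce to products of known invariants. We do not obtain a new distance-regular graph. Theorem \ref{thm:k} leaves one case open, described in Note \ref{note:open}.

Two ideas are borrowed. Placing Potts blocks next to Hadamard blocks is due to Nomura \cite{N94}. Using the characters of an abelian group to encode colorings of a link in a spin model is due to Jaeger \cite{J96}. The sections are as follows.

\begin{quote}
1. Introduction\\
2. Spin models and link invariants\\
3. The Potts model and the Fox model\\
4. Colored Potts models\\
5. From Hadamard matrices to a spin model\\
6. Codes and indecomposable invariants\\
7. From a spin model to Hadamard matrices\\
8. Examples
\end{quote}

\section{Spin models and link invariants}

In this section we fix our conventions. Let $X$ be a finite nonempty set. The identity matrix is $\I$ and the all-ones matrix is $\J$. A \emph{Hadamard matrix} of order $n$ is an $n\times n$ matrix $\Ha$ with entries $\pm1$ and $\Ha\Ha^{\sf t}=n\I$.

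\begin{definition}[\cite{Jones}]
A \emph{spin model} on $X$ is a symmetric complex matrix $\W$, indexed by $X$ and with nonzero entries, such that for all $x,y,z\in X$,
\begin{align}
\sum_{w\in X}\frac{\W(x,w)}{\W(y,w)}&=|X|\,\delta_{x,y},\label{eq:II}\\
\sum_{w\in X}\frac{\W(x,w)\W(y,w)}{\W(z,w)}&=|X|^{1/2}\frac{\W(x,y)}{\W(x,z)\W(y,z)}.\label{eq:III}
\end{align}
We call $|X|$ the \emph{size} of $\W$.
\end{definition}

By \eqref{eq:II} a spin model is invertible. Taking $z=x$ in \eqref{eq:III} shows that its diagonal is constant. Its entrywise inverse is again a spin model \cite{Jones}.

Let $D$ be a link diagram in the plane. Shade its regions in checkerboard fashion, leaving the unbounded region unshaded. A crossing $p$ has sign $\epsilon_p=1$ if turning the over-strand counterclockwise sweeps the two shaded corners. Otherwise $\epsilon_p=-1$. Let $r_p,r'_p$ be the shaded regions at $p$. Let $\chi(D)$ be the sum of the Euler characteristics of the shaded regions. If $D$ is connected then $\chi(D)$ is the number of shaded regions.

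\begin{definition}
The \emph{invariant} of a spin model $\W$ is
\[
Z_\W(D)=|X|^{-\chi(D)/2}\sum_{\sigma}\prod_p \W(\sigma(r_p),\sigma(r'_p))^{\epsilon_p},
\]
where $\sigma$ runs over the maps from the shaded regions to $X$.
\end{definition}

\begin{note}\label{note:moves}
We recall from \cite{Jones} why $Z_\W$ is unchanged by the second and third Reidemeister moves. A second move with unshaded bigon deletes two factors that cancel. A second move with shaded bigon is \eqref{eq:II}, and it lowers $\chi$ by $2$. A third move replaces a shaded triangle by an unshaded one. It is \eqref{eq:III} for $\W$ or its entrywise inverse, and it lowers $\chi$ by $1$. The first move multiplies $Z_\W$ by $\W(x,x)^{\pm1}$, so a writhe correction turns $Z_\W$ into a link invariant. We work with $Z_\W$ itself.
\end{note}

A tensor product of spin models is a spin model, and $Z_{\W'\otimes\W''}=Z_{\W'}Z_{\W''}$. We call $Z_\W$ \emph{indecomposable} whenever every factorization $Z_\W=Z_{\W'}Z_{\W''}$ has $\W'$ or $\W''$ of size $1$.

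\begin{lemma}\label{lem:entries}
The invariant $Z_\W$ determines $|X|$ and the multiset of entries of $\W$.
\end{lemma}

\begin{proof}
A circle has value $|X|^{1/2}$. Two shaded disks joined by $j\geq1$ positive crossings have value $|X|^{-1}\sum_{x,y}\W(x,y)^j$. A finite multiset of nonzero numbers is determined by its power sums.
\end{proof}

\section{The Potts model and the Fox model}

In this section we describe the two known models that enter the construction.

\begin{definition}
For each integer $n\geq1$ fix $A=A_n\in\mathbb C$ with $A^2+A^{-2}=-\sqrt n$. The \emph{Potts model} on $[n]=\{1,\dots,n\}$ is
\[
\Po_n=A^{-1}\J+A\sqrt n\,\I .
\]
We abbreviate $\br{D}_n=Z_{\Po_n}(D)$.
\end{definition}

The matrix $\Po_n$ is a spin model \cite{Jones}. Its diagonal entries are $-A^3$ and its other entries are $A^{-1}$. Its entrywise inverse is obtained by replacing $A$ with $A^{-1}$. The number $\br{D}_n$ is the Kauffman bracket \cite{Kau} at $A$, normalized so that the empty diagram has value $1$. For $n\geq5$ the number $A$ is purely imaginary and $|A|\neq1$.

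Now let $G$ be a finite abelian group, written additively, with character group $\widehat G$. Define a symmetric matrix $\Fo=\Fo_G$, indexed by $G\times\widehat G$, by
\[
\Fo\bigl((a,\alpha),(b,\beta)\bigr)=\alpha(a-b)\,\beta(b-a).
\]
We call this the \emph{Fox model}; compare \cite{J96}.

\begin{lemma}\label{lem:fox}
Let $\xi=(a,\alpha)$, $\eta=(b,\beta)$, $\zeta=(c,\gamma)$ and $e\in G$. Then
\begin{align}
\sum_{\lambda\in\widehat G}\frac{\Fo(\xi,(e,\lambda))}{\Fo(\eta,(e,\lambda))}
&=|G|\,\delta_{a,b}\,\frac{\alpha(a-e)}{\beta(a-e)},\label{eq:F2}\\
\sum_{\lambda\in\widehat G}\frac{\Fo(\xi,(e,\lambda))\,\Fo(\eta,(e,\lambda))}{\Fo(\zeta,(e,\lambda))}
&=|G|\,\delta_{e,a+b-c}\,\frac{\Fo(\xi,\eta)}{\Fo(\xi,\zeta)\Fo(\eta,\zeta)}.\label{eq:F3}
\end{align}
In particular $\Fo$ is a spin model.
\end{lemma}

\begin{proof}
The summand in \eqref{eq:F2} is $\alpha(a-e)\beta(e-b)\lambda(b-a)$. The summand in \eqref{eq:F3} is $\alpha(a-e)\beta(b-e)\gamma(e-c)\lambda(e-a-b+c)$. For $e=a+b-c$ the latter is $\alpha(c-b)\beta(c-a)\gamma(a+b-2c)$, which equals the fraction on the right of \eqref{eq:F3}. Both formulas now follow from the orthogonality of characters. Summing them over $e$ gives \eqref{eq:II} and \eqref{eq:III}.
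\end{proof}

A \emph{Fox coloring} of $D$ assigns an element of $G$ to each arc, so that at each crossing the colors of the two under-arcs add up to twice the color of the over-arc. A Fox coloring $\varphi$ determines a labeling $\ell$ of the regions by $G$. The unbounded region has label $0$, and the labels on the two sides of an arc add up to its color. The crossing condition says exactly that this rule is consistent around each crossing. In this way the Fox colorings correspond bijectively to the labelings that vanish on the unbounded region and satisfy
\begin{equation}\label{eq:dehn}
\ell(r)+\ell(s)=\ell(r')+\ell(s')
\end{equation}
at each crossing; see \cite{CSW}. Here $r,r'$ are the shaded regions, and $s$ (resp.\ $s'$) is the unshaded region that faces $r$ (resp.\ $r'$) across the over-strand.

A map $a$ from the shaded regions to $G$ is \emph{harmonic} whenever, for each shaded region $r$,
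\begin{equation}\label{eq:harm}
\sum_p\epsilon_p\,\bigl(a(r)-a(r')\bigr)=0 .
\end{equation}
The sum is over the corners $p$ of $r$, and $r'$ is the shaded region at the opposite corner.

\begin{lemma}\label{lem:harm}
For a connected diagram, restricting $\ell$ to the shaded regions gives a bijection from the Fox colorings to the harmonic maps.
\end{lemma}

\begin{proof}
The unshaded regions and the crossings are the vertices and edges of a connected plane graph. Its faces correspond to the shaded regions. Given $a$, condition \eqref{eq:dehn} prescribes the difference $\ell(s')-\ell(s)=a(r)-a(r')$ along each edge. These differences come from a labeling if and only if they add up to zero around each face. The labeling is then unique, since the unbounded region has label $0$. When we go around $r$ counterclockwise, the sign $\epsilon_p$ decides whether we pass from $s$ to $s'$ or from $s'$ to $s$. So the condition at the face $r$ is \eqref{eq:harm}.
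\end{proof}

\section{Colored Potts models}

In this section we build a state sum in which components of different colors do not interact. Let $Q$ be an elementary abelian $2$-group and let $n\geq1$.

\begin{definition}\label{def:K}
The pair $(Q,n)$ is \emph{admissible} in each of the following cases. In each case we define matrices $\K^{ab}$ $(a,b\in Q)$ indexed by $[n]$, always with $\K^{aa}=\Po_n$.
\begin{itemize}
\item[(i)] $|Q|=1$.
\item[(ii)] $Q=\{0,1\}$ and there is a Hadamard matrix $\Ha$ of order $n$. Put $\K^{01}=\Ha$ and $\K^{10}=\Ha^{\sf t}$.
\item[(iii)] $|Q|\geq4$ and $n=4^j$. For all $a\ne b$ let $\K^{ab}$ be the Fox model of the group $\F_2^j$.
\end{itemize}
\end{definition}

Observe that $\K^{ba}$ is the transpose of $\K^{ab}$. For $a\neq b$ the matrix $\K^{ab}$ is Hadamard. For the rest of this section $(Q,n)$ is admissible.

\begin{lemma}\label{lem:K}
For $a,b,c\in Q$, $e=a+b+c$ and $x,y,z\in[n]$,
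\begin{align}
\sum_w\frac{\K^{ab}(x,w)}{\K^{ab}(y,w)}&=n\,\delta_{x,y},\label{eq:K2}\\
\sum_w\frac{\K^{ae}(x,w)\K^{be}(y,w)}{\K^{ce}(z,w)}
&=\sqrt n\,\frac{\K^{ab}(x,y)}{\K^{ac}(x,z)\K^{bc}(y,z)}.\label{eq:K3}
\end{align}
The same holds for the entrywise inverses of the $\K^{ab}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:K2} holds for Potts models and for Hadamard matrices. We check \eqref{eq:K3} by cases. If $a=b=c$ it is \eqref{eq:III} for $\Po_n$.

Suppose $a=b\neq c$. Then $e=c$. With $\Ha=\K^{ac}$ the left side is
\begin{align*}
\sum_w\Ha(x,w)\Ha(y,w)\bigl(A+A^{-1}\sqrt n\,\delta_{z,w}\bigr)
&=An\,\delta_{x,y}+A^{-1}\sqrt n\,\Ha(x,z)\Ha(y,z)\\
&=\sqrt n\,\Po_n(x,y)\Ha(x,z)\Ha(y,z).
\end{align*}
This is the right side, because $\Ha$ has entries $\pm1$.

Suppose $a=c\neq b$. Then $e=b$. With $\Ha=\K^{ab}$ the left side is
\begin{align*}
\sum_w\Ha(x,w)\Ha(z,w)\bigl(A^{-1}+A\sqrt n\,\delta_{y,w}\bigr)
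&=A^{-1}n\,\delta_{x,z}+A\sqrt n\,\Ha(x,y)\Ha(z,y)\\
&=\sqrt n\,\Po_n(x,z)^{-1}\Ha(x,y)\Ha(z,y).
\end{align*}
This is the right side, because $\K^{bc}(y,z)=\Ha(z,y)$. The case $b=c\neq a$ follows by symmetry.

Suppose $a,b,c$ are distinct. Then $e$ differs from all three, and we are in case (iii). All six matrices in \eqref{eq:K3} equal one Fox model, so Lemma \ref{lem:fox} applies.

For the last assertion replace $A$ with $A^{-1}$.
\end{proof}

Let $\kappa$ assign an element of $Q$ to each component of $D$. Since $2Q=0$, this is a Fox coloring. Let $\ell$ be its labeling of the regions, and define
\begin{equation}\label{eq:T}
T(D,\kappa)=n^{-\chi(D)/2}\sum_\sigma\prod_p
\K^{\ell(r_p)\ell(r'_p)}\bigl(\sigma(r_p),\sigma(r'_p)\bigr)^{\epsilon_p}.
\end{equation}
Here $\sigma$ runs over the maps from the shaded regions to $[n]$. For $q\in Q$ let $D[\kappa=q]$ be the diagram formed by the components of color $q$.

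\begin{lemma}\label{lem:T}
We have $T(D,\kappa)=\prod_{q\in Q}\br{D[\kappa=q]}_n$.
\end{lemma}

\begin{proof}
At a crossing of strands with colors $q,q'$, the labels of the two shaded regions differ by $q+q'$.

We first show that $T$ is unchanged by the second and third Reidemeister moves, following Note \ref{note:moves}. A move changes no label outside the disk where it takes place. At an unshaded bigon the two factors use the same matrix, so they cancel. At a shaded bigon the two outer shaded regions have equal labels, so \eqref{eq:K2} applies. Now consider a shaded triangle with label $e$ whose sides have colors $q,q',q''$. The three outer shaded regions have labels $e+q+q'$, $e+q+q''$, $e+q'+q''$. These add up to $e$, so \eqref{eq:K3} applies.

Next, $T$ is unchanged when we switch a crossing between strands of different colors. Indeed the matrix at that crossing has entries $\pm1$, so the exponent $\epsilon_p$ is irrelevant.

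Order the colors. Switch crossings so that a strand always passes over the strands of later colors. The diagrams $D[\kappa=q]$ are unchanged, and now lie in separate layers. Using second and third moves, slide the layers apart until they lie in disjoint disks. The sum \eqref{eq:T} is then the product of the sums for the layers. Within one layer the two shaded regions at any crossing have equal labels, so every matrix is $\Po_n$. The result follows.
\end{proof}

\section{From Hadamard matrices to a spin model}

We now give the construction. The following assumption is in effect for this section.

\begin{assumption}\label{as:G}
Let $G$ be a finite abelian group. For $1\leq i\leq m$ let $G_i$ be a subgroup of $G$ containing $2G$. Put $Q_i=G/G_i$, and write $a_i$ for the image of $a\in G$ in $Q_i$. Let $n_i$ be an integer such that $(Q_i,n_i)$ is admissible, with matrices $\K_i^{ab}$ as in Definition \ref{def:K}.
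\end{assumption}

\begin{definition}\label{def:W}
Put $X=G\times\widehat G\times[n_1]\times\cdots\times[n_m]$ and
\[
\W\bigl((a,\alpha,x),(b,\beta,y)\bigr)=\alpha(a-b)\,\beta(b-a)\prod_{i=1}^m\K_i^{a_ib_i}(x_i,y_i).
\]
\end{definition}

\begin{theorem}\label{thm:spin}
The matrix $\W$ is a spin model of size $|G|^2n_1\cdots n_m$.
\end{theorem}

\begin{proof}
By construction $\W$ is symmetric with nonzero entries. Write the fixed spins in \eqref{eq:II} and \eqref{eq:III} as $(a,\alpha,x)$, $(b,\beta,y)$, $(c,\gamma,z)$. Write the summation spin as $(e,\lambda,w)$.

Consider \eqref{eq:II}. By \eqref{eq:F2} the sum over $\lambda$ forces $a=b$. By \eqref{eq:K2} the sum over $w$ then gives $n_1\cdots n_m\delta_{x,y}$. What remains is $|G|\sum_e\alpha(a-e)/\beta(a-e)=|G|^2\delta_{\alpha,\beta}$.

Consider \eqref{eq:III}. By \eqref{eq:F3} the sum over $\lambda$ forces $e=a+b-c$, and gives the right side of \eqref{eq:III} for $\Fo$. Since $2Q_i=0$ we have $e_i=a_i+b_i+c_i$. So the sum over $w_i$ gives the right side of \eqref{eq:K3}. The product of these expressions is the right side of \eqref{eq:III} for $\W$.
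\end{proof}

Let $\varphi$ be a Fox coloring with values in $G$. Its image $\varphi_i$ in $Q_i$ is constant on each component, since $2Q_i=0$.

\begin{theorem}\label{thm:inv}
For every diagram $D$,
\begin{equation}\label{eq:inv}
Z_\W(D)=\sum_{\varphi}\ \prod_{i=1}^m\ \prod_{q\in Q_i}\br{D[\varphi_i=q]}_{n_i},
\end{equation}
where $\varphi$ runs over the Fox colorings of $D$ with values in $G$.
\end{theorem}

\begin{proof}
A second Reidemeister move induces a bijection of Fox colorings that preserves the $\varphi_i$. So both sides are unchanged by this move, and we may assume that $D$ is connected. Let $v$ be the number of shaded regions.

A state consists of maps $a$, $\alpha$, $x_1,\dots,x_m$ on the shaded regions. The characters contribute the product over the shaded regions $r$ of $\alpha(r)$ evaluated at the left side of \eqref{eq:harm}. So the sum over $\alpha$ is $|G|^v$ if $a$ is harmonic, and $0$ otherwise. Moreover $|G|^v|X|^{-v/2}=\prod_in_i^{-v/2}$.

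By Lemma \ref{lem:harm} a harmonic map $a$ comes from a unique Fox coloring $\varphi$. The labeling of $\varphi_i$ is the image in $Q_i$ of the labeling of $\varphi$. Therefore the sum over $x_i$, multiplied by $n_i^{-v/2}$, is the sum \eqref{eq:T} for $\kappa=\varphi_i$. Now apply Lemma \ref{lem:T}.
\end{proof}

\section{Codes and indecomposable invariants}

In this section we show that the invariants just obtained are not products of smaller ones.

\begin{definition}
Let $Q_1,\dots,Q_m$ be finite sets, each of size at least $2$. By a \emph{code} we mean a subset $C\subseteq Q_1\times\cdots\times Q_m$ that projects onto each $Q_i$. Given $n_1,\dots,n_m$, put
\[
Z_C(D)=\sum_\kappa\prod_{i=1}^m\prod_{q\in Q_i}\br{D[\kappa_i=q]}_{n_i},
\]
where $\kappa$ runs over the maps from the components of $D$ to $C$.

The \emph{pattern} of $c,c'\in C$ is $\{i: c_i\neq c'_i\}$. We call $C$ \emph{connected} unless there is a nonempty proper subset $I$ of $[m]$ such that $P\cap I$ is a pattern for every pattern $P$.
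\end{definition}

The patterns of a binary linear code are the supports of its words. So such a code is connected exactly when it is not a direct sum of two codes on complementary sets of coordinates. Every code with $m=1$ is connected.

Suppose each $Q_i$ is an elementary abelian $2$-group, $C$ is a subgroup, and each $(Q_i,n_i)$ is admissible. Apply Definition \ref{def:W} with $G=C$, taking for $G_i$ the kernel of the $i$th projection. Call the resulting spin model $\W_C$. Since $2C=0$, Theorem \ref{thm:inv} gives
\begin{equation}\label{eq:WC}
Z_{\W_C}=Z_C .
\end{equation}

\begin{definition}
The integers $n_1,\dots,n_m\geq5$ are \emph{independent} whenever the numbers $\rho_i=|A_{n_i}|$ are multiplicatively independent.
\end{definition}

A single integer $n\geq5$ is independent.

\begin{theorem}\label{thm:indec}
Let $\W_C$ be as above, with $n_1,\dots,n_m$ independent. Then $Z_C$ determines the set of patterns of $C$. If $C$ is connected then $Z_C$ is indecomposable.
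\end{theorem}

\begin{proof}
The absolute values of the entries of $\W_C$ are the numbers $\prod_i\rho_i^{3-d_i}$ with $d\in\Omega$. Here $\Omega$ is the set of vectors $d\in\{0,3,4\}^m$ such that $\{i:d_i=3\}$ is a pattern. The entries with $d=0$ all equal $\prod_i(-A_{n_i}^3)$. The first assertion now follows from Lemma \ref{lem:entries} and independence.

Suppose $Z_C=Z_{\W'}Z_{\W''}$. By Lemma \ref{lem:entries} the matrices $\W_C$ and $\W'\otimes\W''$ have the same entries. Choose entries $w'$ of $\W'$ and $w''$ of $\W''$ with $|w'w''|=\prod_i\rho_i^3$. For each entry $w$ of $\W'$ we have $|w/w'|=\prod_i\rho_i^{-d_i}$ for some $d\in\Omega$, because $ww''$ is an entry of $\W_C$. Let $\Omega'$ be the set of these vectors, and define $\Omega''$ likewise. Both sets contain $0$, and $\Omega'+\Omega''=\Omega$.

A sum of two numbers from $\{3,4\}$ exceeds $4$. So each coordinate vanishes on all of $\Omega'$ or on all of $\Omega''$. Hence there is $I\subseteq[m]$ such that $\Omega'$ is supported on $I$ and $\Omega''$ is supported on its complement. For $d\in\Omega$, the vector obtained from $d$ by setting the coordinates outside $I$ to $0$ lies in $\Omega'\subseteq\Omega$. Thus $P\cap I$ is a pattern for every pattern $P$.

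Since $C$ is connected we may assume $I=[m]$, so that $\Omega''=\{0\}$. Then every entry of $w'\W''$ equals $\prod_i(-A_{n_i}^3)$. As $\W''$ is invertible, it has size $1$.
\end{proof}

\begin{lemma}\label{lem:orders}
For large $m$ there are $m$ independent orders of Hadamard matrices, each at most $m^2$.
\end{lemma}

\begin{proof}
For $n\geq5$ we have $A_n^4+A_n^{-4}=n-2$. So $|A_n|^{4}=\varepsilon_n^{\pm1}$, where
\[
\varepsilon_n=\tfrac12\bigl(n-2+\sqrt{n(n-4)}\bigr).
\]
This is a unit of norm $1$ in a real quadratic field. It increases with $n$, and $1<\varepsilon_n<n$.

Such units from distinct fields are multiplicatively independent. To see this, view them in the multiplicative group of the compositum tensored with $\mathbb Q$. There they are eigenvectors of the Galois group for distinct characters.

By \cite{Paley} there is a Hadamard matrix of order $p+1$ for each prime $p\equiv3\pmod 4$. By the prime number theorem for progressions, the number of these orders up to $m^2$ is at least a constant times $m^2/\log m$. A real quadratic field has $O(\log m)$ units between $1$ and $m^2$, since its fundamental unit is at least $(1+\sqrt5)/2$. So at least $m$ distinct fields occur when $m$ is large.
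\end{proof}

\begin{theorem}\label{thm:count}
There is $c>0$ such that, for large $N$, the spin models $\W_C$ of size at most $N$ with $C$ binary give at least
\[
\exp\bigl(c\,(\log N/\log\log N)^2\bigr)
\]
distinct indecomposable invariants.
\end{theorem}

\begin{proof}
Let $m=2r$ be large, and fix $n_1,\dots,n_m$ as in Lemma \ref{lem:orders}. Consider the binary codes with generator matrix $(\I\mid M)$, where $M$ is $r\times r$ with first row and first column all ones. There are $2^{(r-1)^2}$ of these codes.

Each is connected. Indeed a word that vanishes on the first $r$ coordinates is zero. So in a direct sum decomposition each row of the generator matrix lies in one summand. The supports of the rows cover $[m]$ and all contain $r+1$, so there is only one summand.

By Theorem \ref{thm:indec} the invariants are indecomposable and distinct. Their size is at most $2^mm^{2m}$. Take $m$ to be the largest even integer with $2^mm^{2m}\leq N$.
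\end{proof}

\section{From a spin model to Hadamard matrices}

In this section we start from an arbitrary spin model with invariant $Z_C$, and recover a group and Hadamard matrices. Our tool is the Nomura algebra.

Let $\W$ be a spin model on $X$. For $x,y\in X$ let $\bu_{x,y}$ be the vector with $w$-entry $\W(x,w)/\W(y,w)$. For fixed $y$ these vectors form a basis, since $\W$ is invertible. Let $N(\W)$ be the set of symmetric matrices that have every $\bu_{x,y}$ as an eigenvector. For $R\in N(\W)$ define a matrix $\Psi(R)$ by $R\,\bu_{x,y}=\Psi(R)(x,y)\,\bu_{x,y}$. We write $\circ$ for the entrywise product.

\begin{lemma}[\cite{N97,JMN}]\label{lem:nomura}
The set $N(\W)$ is a commutative algebra. It contains $\I,\J,\W$ and is closed under $\circ$ and $\Psi$. For $R,S\in N(\W)$,
\[
\Psi(RS)=\Psi(R)\circ\Psi(S),\qquad \Psi(R\circ S)=|X|^{-1}\Psi(R)\Psi(S),\qquad \Psi^2(R)=|X|R .
\]
\end{lemma}

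We identify a relation on $X$ with its $0/1$ matrix. Any relation defined by a condition on the value $\W(x,y)$ lies in $N(\W)$, by interpolation. It commutes with $\J$, so it has constant row sums. For an equivalence relation $R$, the class of $x$ is denoted by $R(x)$.

\begin{lemma}\label{lem:perp}
Let $R\in N(\W)$ be an equivalence relation with classes of size $r$. Put $R^\perp=r^{-1}\Psi(R)$.
\begin{itemize}
\item[\rm(i)] $R^\perp$ is an equivalence relation with classes of size $|X|/r$, and $R^{\perp\perp}=R$.
\item[\rm(ii)] If $(x,y)\in R^\perp$ then $\bu_{x,y}$ is constant on each $R$-class. Otherwise it has sum $0$ on each $R$-class.
\item[\rm(iii)] For fixed $y$, the vectors $\bu_{x,y}$ with $x\in R^\perp(y)$ form a basis for the functions that are constant on $R$-classes.
\item[\rm(iv)] If $R\subseteq S$ are two such relations then $S^\perp\subseteq R^\perp$.
\end{itemize}
\end{lemma}

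\begin{proof}
The matrix $r^{-1}R$ averages over classes. So $R^\perp$ has entries $0,1$ and (ii) holds. In particular $R^\perp$ is reflexive. From $R\circ R=R$ we get $(R^\perp)^2=(|X|/r)R^\perp$. This and $\Psi^2(R)=|X|R$ give (i). Part (iii) follows by counting dimensions. Part (iv) follows from (ii).
\end{proof}

Until Theorem \ref{thm:main} we make the following assumption.

\begin{assumption}
Let $C$ be a code, not assumed to be a group, and let $n_1,\dots,n_m$ be independent. Let $\W$ be a spin model on $X$ with $Z_\W=Z_C$. Put $k=|C|$ and $\nu=n_1\cdots n_m$.
\end{assumption}

Evaluating on a circle gives $|X|=k^2\nu$. Put $Y=C\times[n_1]\times\cdots\times[n_m]$, so that $|X|=k|Y|$. Define a matrix ${\sf S}$ on $Y$ by
\[
{\sf S}\bigl((c,\xi),(c',\xi')\bigr)=\prod_{i:\,c_i=c'_i}\Po_{n_i}(\xi_i,\xi'_i)^2 .
\]

\begin{lemma}\label{lem:triples}
Each triple of numbers occurs as $\bigl(\W(x,y)^2,\W(y,z)^2,\W(z,x)^2\bigr)$, with $x,y,z\in X$, exactly $k^3$ times as often as it occurs as $\bigl({\sf S}(x,y),{\sf S}(y,z),{\sf S}(z,x)\bigr)$, with $x,y,z\in Y$.
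\end{lemma}

\begin{proof}
For $f,g,h\geq1$ let $D$ have three shaded disks, joined in pairs by rows of $2f$, $2g$, $2h$ positive crossings. These numbers are even, so $D$ has three components, one running around each disk. Deleting a component deletes its disk and the crossings at that disk. Therefore
\[
Z_C(D)=\nu^{-3/2}\sum_{x,y,z\in Y}{\sf S}(x,y)^f\,{\sf S}(y,z)^g\,{\sf S}(z,x)^h .
\]
On the other hand,
\[
Z_\W(D)=k^{-3}\nu^{-3/2}\sum_{x,y,z\in X}\W(x,y)^{2f}\,\W(y,z)^{2g}\,\W(z,x)^{2h}.
\]
These moments determine a finite multiset of triples of nonzero numbers.
\end{proof}

By Lemma \ref{lem:triples}, each $\W(x,y)^2$ is an entry of ${\sf S}$. So it equals $\prod_iA_{n_i}^{2e_i}$ for some $e\in\{3,-1,0\}^m$. By independence $e$ is unique. Define relations on $X$ by conditions on $e$:
\begin{center}
\begin{tabular}{ll}
$B$: & $e_j=3$ for all $j$;\\
$R_i$: & $e_i\neq0$, and $e_j=3$ for all $j\neq i$;\\
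$E_i$: & $e_i\neq0$;\\
$E$: & $e_j\neq0$ for all $j$.
\end{tabular}
\end{center}
They lie in $N(\W)$, and $B\subseteq R_i\subseteq E\subseteq E_i$. Call $\{i:e_i=0\}$ the \emph{pattern} of $(x,y)$. The patterns that occur on $X$ are exactly the patterns of $C$.

\begin{lemma}\label{lem:rel}
The following hold.
\begin{itemize}
\item[\rm(i)] Each of $B,R_i,E,E_i$ is an equivalence relation. The classes of $B,R_i,E$ have sizes $k$, $kn_i$, $k\nu$.
\item[\rm(ii)] We have $\W(x',w)=\pm\W(x,w)$ if $(x,x')\in B$. The same holds if $(x,x')\in R_i$ and $(x,w)\notin E_i$.
\item[\rm(iii)] $E^\perp=B$.
\end{itemize}
\end{lemma}

\begin{proof}
Define relations on $Y$ by the same conditions, using ${\sf S}$. There $B$ is equality, $R_i$ says that only $\xi_i$ may differ, $E_i$ says $c_i=c'_i$, and $E$ says $c=c'$. These are equivalence relations, and the analog of (ii) holds for ${\sf S}$.

Transitivity and (ii) say that certain triples of values do not occur. So they pass to $X$ by Lemma \ref{lem:triples}. Each relation on $X$ is symmetric and transitive with positive row sums, and hence reflexive. By Lemma \ref{lem:triples} each value occurs $k^2$ times as often on $X^2$ as on $Y^2$. This gives the class sizes. We have shown (i) and (ii).

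The classes of $E^\perp$ and $B$ both have size $k$. So for (iii) it suffices to show $E^\perp\subseteq B$. Let $(x',x)\in E^\perp$, so that $\bu_{x',x}$ is constant on $E(x)$. Every value of ${\sf S}$ occurs in every row of $\W\circ\W$, since row sums of relations are constant. So $\W(x,w)^2$ takes $2^m$ values as $w$ runs over $E(x)$, and then so does $\W(x',w)^2$. All these pairs $(x',w)$ have the pattern $P$ of $(x',x)$. This pattern allows only $2^{m-|P|}$ values. Hence $P$ is empty and $x'\in E(x)$. Comparing the entries of $\bu_{x',x}$ at $x$ and $x'$ gives $\W(x,x')^2=\W(x,x)^2$. So $(x',x)\in B$.
\end{proof}

There are $k$ classes of $E$. For $x\in X$ define a $k\times k$ matrix $M_x$ as follows. Its rows are indexed by $B(x)$ and its columns by the $E$-classes. Its $(x',b)$-entry is the value of $\bu_{x',x}$ on $b$. By Lemmas \ref{lem:perp} and \ref{lem:rel}, $M_x$ is invertible with entries $\pm1$. Its row $x$ is all ones.

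\begin{lemma}\label{lem:one}
Let $x,y,z$ lie in the $E$-classes $a,b,c$. For an $E$-class $e$ put
\[
T_e=\sum_{w\in e}\frac{\W(x,w)\W(y,w)}{\W(z,w)} .
\]
Then $T_e\neq0$ for exactly one class $e$. For this class, column $e$ of $M_x$ is the entrywise product of columns $b$ and $c$.
\end{lemma}

\begin{proof}
Let $\tau\ne0$ be the right side of \eqref{eq:III} for $x,y,z$. Take $x'\in B(x)$ and $y'\in B(y)$. Since $y'\in b$,
\[
\W(x',y')=M_x(x',b)M_y(y',a)\W(x,y).
\]
So \eqref{eq:III} for $x',y',z$ reads
\[
\sum_eM_x(x',e)\,T_e\,M_y(y',e)=\tau\,M_x(x',b)M_x(x',c)\cdot M_y(y',a)M_y(y',c).
\]
View both sides as matrices indexed by $x'$ and $y'$. The right side has rank $1$. The rank of the left side is the number of nonzero $T_e$, since $M_x$ and $M_y$ are invertible. So there is exactly one such $e$. Column $e$ of $M_x$ is then proportional to the product of columns $b$ and $c$. They are equal, because both have entry $1$ in row $x$.
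\end{proof}

\begin{lemma}\label{lem:group}
The integer $k$ is a power of $2$, and $C$ has at most $k$ patterns.
\end{lemma}

\begin{proof}
Fix $x$. The $k$ columns of $M_x$ are distinct $\pm1$ vectors. By Lemma \ref{lem:one} they are closed under the entrywise product. So they form an elementary abelian $2$-group.

Since $E\subseteq E_i$ we have $E_i^\perp\subseteq B$. By Lemma \ref{lem:perp}(iii), two $E$-classes lie in one $E_i$-class if and only if their columns agree on the rows in $E_i^\perp(x)$. So the pattern of a pair is determined by the product of the two corresponding columns. There are $k$ such products.
\end{proof}

\begin{lemma}\label{lem:had}
Each $n_i$ is the order of a Hadamard matrix.
\end{lemma}

\begin{proof}
Write $n=n_i$. An $R_i$-class consists of $n$ classes of $B$. Let $x_1,\dots,x_n$ represent them. Since $|Q_i|\geq2$, there is an $E$-class $b$ outside $E_i(x_1)$. By Lemma \ref{lem:perp} we have $R_i^\perp\subseteq B^\perp=E$, and $b$ consists of $n$ classes of $R_i^\perp$, all of one size. Let $w_1,\dots,w_n$ represent them.

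Let $\Ha(p,l)$ be the $w_l$-entry of $\bu_{x_p,x_1}$. It is $\pm1$ by Lemma \ref{lem:rel}(ii). For $p\neq q$, the $w_l$-entry of $\bu_{x_p,x_q}$ is $\Ha(p,l)\Ha(q,l)$. This vector is constant on $R_i^\perp$-classes, because $(x_p,x_q)\in R_i$. It has sum $0$ on $b$, because $(x_p,x_q)\notin E^\perp$. So rows $p$ and $q$ of $\Ha$ are orthogonal.
\end{proof}

We can now characterize the binary codes that have a spin model.

\begin{theorem}\label{thm:main}
Let $C\subseteq\F_2^m$ be a nonempty set on which no coordinate is constant. Let $n_1,\dots,n_m$ be independent. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $Z_C$ is the invariant of a spin model;
\item[\rm(ii)] $C$ is a coset of a linear code, and each $n_i$ is the order of a Hadamard matrix.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). Translating $C$ does not change $Z_C$. So we may assume that $C$ is linear, and apply \eqref{eq:WC}.

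(i) $\Rightarrow$ (ii). The Hadamard matrices exist by Lemma \ref{lem:had}. The patterns of $C$ are the supports of the words in $C+C$. So $|C+C|\leq|C|$ by Lemma \ref{lem:group}. Hence $C+c=C+C$ for $c\in C$. Then $(C+c)+(C+c)=C+c$, so $C+c$ is linear.
\end{proof}

The \emph{$k$-fold composition} of $\br{\ }_n$ is $Z_C$ for $m=1$ and $|C|=k$. It sums, over all colorings of the components with $k$ colors, the product of the brackets of the $k$ monochromatic sublinks.

\begin{theorem}\label{thm:k}
Let $n\geq5$ and $k\geq2$, and let $Z$ be the $k$-fold composition of $\br{\ }_n$.
\begin{itemize}
\item[\rm(i)] Suppose $Z$ is the invariant of a spin model. Then $k$ is a power of $2$ and $n$ is the order of a Hadamard matrix. If $k>2$ then $n$ is a square.
\item[\rm(ii)] Suppose $n$ is a power of $4$. Then $Z$ is the invariant of a spin model if and only if $k$ is a power of $2$. In that case $Z$ is indecomposable.
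\end{itemize}
\end{theorem}

\begin{proof}
(i) The first two claims are Lemmas \ref{lem:group} and \ref{lem:had}. Suppose $k>2$, and apply Lemma \ref{lem:one} with $a,b,c$ distinct. The entries of $\W$ are $\pm1$ between distinct $E$-classes, and purely imaginary within an $E$-class. By \eqref{eq:III} the nonzero $T_e$ equals $\pm k\sqrt n$. If $e$ were one of $a,b,c$ then $T_e$ would be purely imaginary. So $e$ is none of them, and $T_e$ is a sum of terms $\pm1$. Thus $\sqrt n$ is rational.

(ii) Combine (i), equation \eqref{eq:WC} and Theorem \ref{thm:indec}.
\end{proof}

\begin{note}
In this section the equation $Z_\W=Z_C$ was used only on the circle and on the diagrams of Lemma \ref{lem:triples}. No component of these diagrams crosses itself. So the necessary conditions also hold if the two invariants agree only after each is corrected for the writhe of self-crossings.
\end{note}

\begin{note}\label{note:open}
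We do not know whether the $k$-fold composition has a spin model when $k\geq4$ is a power of $2$ and $n$ is a square Hadamard order that is not a power of $4$. The first such order is $n=36$.
\end{note}

\section{Examples}

We list some cases of Definition \ref{def:W}. Each of the Potts, Higman--Sims and Hadamard models has entries of at most three absolute values. For independent parameters, $\W_C$ has entries of more than $2^m$ absolute values.

\begin{itemize}
\item[(1)] \emph{The code $\F_2$.} The size is $4n$. This is the Hadamard model of Nomura \cite{N94}, and \eqref{eq:inv} is the formula of Jaeger \cite{J96}.

\item[(2)] \emph{Four colors.} Take $m=1$, $C=Q_1=\F_2^2$ and $n_1=16$. The size is $256$. The invariant is the $4$-fold composition of $\br{\ }_{16}$, and it is indecomposable.

\item[(3)] \emph{The even weight code of length $3$.} Take $(n_1,n_2,n_3)=(8,12,16)$. The units $\varepsilon_{n_i}$ are $3+2\sqrt2$, $5+2\sqrt6$, $7+4\sqrt3$, so these orders are independent. The invariant is indecomposable and equals
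\[
\sum\br{D_{12}}_8\br{D_{34}}_8\,\br{D_{13}}_{12}\br{D_{24}}_{12}\,\br{D_{14}}_{16}\br{D_{23}}_{16}.
\]
The sum is over the colorings of the components by $1,2,3,4$, and $D_{pq}$ consists of the components colored $p$ or $q$.

\item[(4)] \emph{Fox $4$-colorings.} Take $G=(\Z/4\Z)^2$, $G_1=2G$ and $n_1=16$. The size is $4096$. The invariant is that of (2), with each coloring of the components weighted by its number of lifts to a Fox coloring with values in $G$.

\item[(5)] \emph{Many colors.} For a fixed diagram, the $k$-fold composition of $\br{\ }_n$ is a polynomial in $k$. If there are $s$ components, the coefficient of $k^s$ is the product of their brackets. Letting $k$ run over the powers of $2$ and $n$ over the powers of $4$, we see that spin models determine the product of the Jones polynomials of the components of any link.
\end{itemize}

\bigskip\noindent
{\bf Keywords.} Spin model, link invariant, Hadamard matrix, binary code, Nomura algebra.

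\end{document}
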